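\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\id}{{\rm id}}
\newcommand{\BB}{{\rm B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{Pull-back of currents and barycenters of fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the Dinh-Sibony theorem on the
pull-back of positive closed or $\ddc$-closed currents by holomorphic
maps with equidimensional fibers. The proof also yields a formula for
the pull-back.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Consider a holomorphic map $f$ from a complex manifold $X$ of dimension
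$k$ to a complex manifold $X'$ of dimension $k'$. If $f$ is a
submersion, currents on $X'$ can be pulled back by duality. This
definition breaks down at critical points, because the direct image of
a test form may be unbounded. In complex dynamics, however, invariant
currents are obtained by iterating $f^*$ for maps which usually do have
critical points.

M\'eo \cite{Meo} treated positive closed $(1,1)$-currents and showed
that some hypothesis on $f$ is needed in higher bidegree. Our aim is to
give a simple proof of the following result of Dinh and Sibony
\cite[Theorem 1.1]{DinhSibony}.

\begin{theorem}[Dinh-Sibony] \label{th_main}
Suppose that all the non-empty fibers of $f:X\rightarrow X'$ have
dimension $k-k'$. Then $f^*$ extends from smooth forms to a weakly
continuous operator which sends positive closed (resp. $\ddc$-closed)
$(p,p)$-currents on $X'$ to positive closed (resp. $\ddc$-closed)
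$(p,p)$-currents on $X$. Whenever such a current $T$ gives no mass to a
Borel set $A\subset X'$, the current $f^*(T)$ gives no mass to
$f^{-1}(A)$.
\end{theorem}

We keep the general scheme of \cite{DinhSibony}: approximate $T$ locally
by smooth forms $T_n$, bound the mass of $f^*(T_n)$, and identify the
limit values using the relation $f_*f^*=m\,\id$ for a ramified covering
of degree $m$. In that paper, the reduction to coverings is done by
slicing, and the mass is bounded by induction from two inequalities of
Chern-Levine-Nirenberg type. The uniqueness of the limit and the
assertion on Borel sets are then proved separately, each by considering
a minimal analytic set where it fails. Both arguments rely on an
extension theorem of Skoda-El Mir type \cite[Theorem 1.3]{DinhSibony}
and on the support theorem of Alessandrini-Bassanelli
\cite{AlessandriniBassanelli}.

Here we compute the limit values instead. Assume that $k=k'$; the
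general case follows by adding $k-k'$ linear components to $f$. Near a
point of multiplicity $m$, the barycenter $\sigma(w)$ of the $m$
preimages of $w$ is holomorphic in $w$, and $\sigma\circ f$ fixes all
the points of multiplicity $m$. We deduce that every limit value $S$ of
$f^*(T_n)$ satisfies
$$\int_E S\wedge\varphi=m\int_{f(E)}T\wedge\sigma^*(\varphi)$$
on compact sets $E$ of such points, see Lemma \ref{lemma_formula}. Both
the uniqueness and the assertion on Borel sets can be read off from this
formula. We use no slicing, no extension or support theorem and no
induction on analytic sets. The only estimate is Lemma \ref{lemma_mass},
which is a single integration by parts.

Some of the ingredients are classical. The gluing of psh functions in
Lemma \ref{lemma_mass} is the usual device for the
Chern-Levine-Nirenberg inequality and for Demailly's comparison theorems
\cite[Chapter III]{Demailly}. Lemma \ref{lemma_fixed}, which we derive
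from it, is an elementary substitute for the support theorems of
\cite{AlessandriniBassanelli, Bassanelli}. The barycenter serves as an
inverse on the sets of constant multiplicity in the proof of Poletsky's
lemma on quasiregular maps, see \cite[Chapter II]{Rickman}.

Other pull-back operators have been studied by Truong \cite{Truong} on
compact K\"ahler manifolds, and by Samuelsson Kalm \cite{Samuelsson} for
a class of currents containing the analytic cycles. Pankka and Soultanis
\cite{PankkaSoultanis} characterize the pull-back by the direct images
of its restrictions to Borel sets, in the spirit of the above formula.
They work with maps of bounded length distortion, which excludes
ramified holomorphic maps. The proof in \cite{DinhSibony} is the only
earlier proof of the full Theorem \ref{th_main} that we know of.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Positive $\ddc$-closed currents}

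This section contains two local lemmas. Let $\BB$ be the unit ball of
$\C^k$. We normalize $\ddc=i\partial\overline\partial$ and put
$\omega:=\ddc\|z\|^2$. A form
$i\alpha_1\wedge\overline\alpha_1\wedge\ldots\wedge
i\alpha_r\wedge\overline\alpha_r$, where the $\alpha_j$ are smooth
$(1,0)$-forms, is called {\it elementary}. A current $S$ of bidimension
$(q,q)$ is {\it positive} if its product with every elementary
$(q,q)$-form is a positive measure.

We use the following basic facts, see \cite[III.1]{Demailly}. Constant
elementary $(r,r)$-forms span all constant $(r,r)$-forms. A positive
current $S$ is real, and it remains positive after multiplication by a
smooth positive $(1,1)$-form. Its coefficients are Radon measures
dominated by a multiple of the {\it mass} $S\wedge\omega^q$. In
particular, a sequence of positive currents with locally bounded masses
has a convergent subsequence.

\begin{lemma} \label{lemma_mass}
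Let $U\subset\C^k$ be open and $f:U\rightarrow\BB$ be a proper
holomorphic map. Put $L:=\{\|f\|^2\leq 1/4\}$ and
$K:=\{\|f\|^2\leq 3/4\}$. Let $S$ be a positive $\ddc$-closed current of
bidimension $(q,q)$ on $U$. Then, for every smooth psh function $u$ on
$U$ with $0\leq u\leq 1$,
$$\int_L S\wedge(\ddc u)^q\leq 8^q\int_K S\wedge f^*(\omega^q).$$
\end{lemma}
\begin{proof}
The case $q=0$ is trivial, so let $q\geq 1$. Fix a smooth convex
function $\chi$ on $\R$ with $\chi(t)=\max(t,0)$ for $|t|\geq 1$. Define
$$\rho:=8\|f\|^2-4 \quad\mbox{and}\quad v:=\rho+\chi(u-\rho).$$
The function $v$ is psh because $0\leq\chi'\leq 1$ and
$\ddc v\geq\chi'\ddc u+(1-\chi')\ddc\rho$. It equals $u$ near $L$ and
$\rho$ outside the compact set $K$. So
$$\Phi:=(v-\rho)\sum_{j=0}^{q-1}(\ddc v)^j\wedge(\ddc\rho)^{q-1-j}$$
is a test form supported in $K$, and
$\ddc\Phi=(\ddc v)^q-(\ddc\rho)^q$. Since
$\langle S,\ddc\Phi\rangle=0$, we get
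$$\int_L S\wedge(\ddc u)^q\leq\int_K S\wedge(\ddc v)^q
=\int_K S\wedge(\ddc\rho)^q.$$
This is the desired inequality, as $\ddc\rho=8f^*(\omega)$.
\end{proof}

\begin{lemma} \label{lemma_fixed}
Let $S$ be a positive $\ddc$-closed current of bidimension $(q,q)$ on an
open set $U\subset\C^k$. Let $\tau:U\rightarrow\C^k$ be a holomorphic
map which fixes every point of a compact set $E\subset U$. Then, for
every constant $(q,q)$-form $\varphi$,
$$\int_E S\wedge\varphi=\int_E S\wedge\tau^*(\varphi).$$
\end{lemma}
\begin{proof}
Again the case $q=0$ is trivial. The form $\tau^*(\varphi)-\varphi$ is a
sum of terms, each containing a factor $dg$ or $d\overline g$, where $g$
is a component of $\tau-\id$. As $S$ is real, it suffices to show that
$S\wedge dg$ has no mass on $\{g=0\}$ for any holomorphic function $g$.

The coefficients of $S\wedge dg$ are linear combinations of the measures
$S\wedge\Theta\wedge dg\wedge d\overline z_j$, with $\Theta$ a constant
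elementary $(q-1,q-1)$-form. Since $S\wedge\Theta$ is positive and
$\ddc$-closed, we may take $q=1$. The assertion is local. After a
translation and a rescaling of $z$ and $g$, it is enough to prove it
near $0$ when $U=\BB$ and $|g|\leq 1/2$.

For $0<\epsilon<1/2$, the function $u:=(|g|^2+\epsilon^2)^{1/2}$ is
smooth and takes values in $[0,1]$. It is psh, being the norm of the
holomorphic map $(g,\epsilon)$. At the zeros of $g$ we have
$\ddc u=(2\epsilon)^{-1}i\,dg\wedge d\overline g$. Lemma
\ref{lemma_mass} with $f=\id$ gives, for every Borel set
$H\subset L\cap\{g=0\}$,
$$0\leq\int_H S\wedge i\,dg\wedge d\overline g
\leq 16\,\epsilon\int_K S\wedge\omega.$$
Letting $\epsilon\rightarrow 0$, we see that $dg$ is isotropic for the
semi-positive Hermitian form
$(\alpha,\beta)\mapsto\int_H S\wedge i\alpha\wedge\overline\beta$. By
the Cauchy-Schwarz inequality,
$\int_H S\wedge dg\wedge d\overline z_j=0$ for all $j$ and all $H$, as
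required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of the pull-back}

We now prove Theorem \ref{th_main}. Suppose first that $k=k'$, so that
the fibers of $f$ are discrete, and put $q:=k-p$.

Let us recall the local structure of such a map, see e.g.
\cite[Chapters 1 and 2]{Chirka}. Each point $a\in X$ has an open
neighbourhood $U$ such that, in suitable coordinates, $U\subset\BB$, the
map $f:U\rightarrow\BB$ is proper, and $a$ is the only preimage of $0$
in $U$. We call $U$ a {\it normal neighbourhood} of $a$. Over the
complement of a proper analytic subset of $\BB$, the map $f_{|U}$ is an
unramified covering. Its degree $\mu(a)$ is independent of $U$ and is
the {\it multiplicity} of $f$ at $a$. One has
\begin{equation} \label{eq_degree}
\sum_{x\in U,\ f(x)=w}\mu(x)=\mu(a)\quad\mbox{for every } w\in\BB.
\end{equation}
In particular, $\mu\leq\mu(a)$ on $U$. So $\mu$ is upper
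semi-continuous, and the sets $X_m:=\{\mu=m\}$, $m\geq 1$, form a Borel
partition of $X$.

Given a normal neighbourhood $U$ of a point of $X_m$, define the
{\it barycenter map} $\sigma:\BB\rightarrow\C^k$ by
$$\sigma(w):={1\over m}\sum_{x\in U,\ f(x)=w}\mu(x)\,x.$$
When $w'\rightarrow w$, exactly $\mu(x)$ of the preimages of $w'$,
counted with multiplicity, tend to each preimage $x$ of $w$. Hence
$\sigma$ is continuous. It is holomorphic where the covering is
unramified, and therefore on all of $\BB$ by Riemann's theorem on
removable singularities.

\begin{lemma} \label{lemma_formula}
Let $U$ be a normal neighbourhood of a point of $X_m$. Let $S$ be a
positive $\ddc$-closed $(p,p)$-current on $U$ and write
$(f_{|U})_*(S)=mT$. Then, for every compact set $E\subset U\cap X_m$ and
every constant $(q,q)$-form $\varphi$,
\begin{equation} \label{eq_formula}
\int_E S\wedge\varphi=m\int_{f(E)}T\wedge\sigma^*(\varphi).
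\end{equation}
\end{lemma}
\begin{proof}
By (\ref{eq_degree}), a point of $E$ is alone in its fiber for $f_{|U}$.
It follows that $\sigma\circ f$ fixes every point of $E$ and that
$E=(f_{|U})^{-1}(f(E))$. Lemma \ref{lemma_fixed} with
$\tau=\sigma\circ f$ gives
$$\int_E S\wedge\varphi=\int_E S\wedge f^*(\sigma^*(\varphi)).$$
The image by $f_{|U}$ of the measure $S\wedge f^*(\sigma^*(\varphi))$ is
$mT\wedge\sigma^*(\varphi)$. Evaluating it on $f(E)$ gives
(\ref{eq_formula}).
\end{proof}

We return to arbitrary dimensions $k\geq k'$.

\begin{lemma} \label{lemma_limit}
Let $f$ satisfy the hypothesis of Theorem \ref{th_main}. If smooth
positive $\ddc$-closed $(p,p)$-forms $T_n$ converge weakly on $X'$ to a
current $T$, then $f^*(T_n)$ converges to a current $S$ which depends
only on $T$. Moreover, $S$ gives no mass to $f^{-1}(A)$ when $T$ gives
no mass to the Borel set $A$.
\end{lemma}
\begin{proof}
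Consider first the case $k=k'$. On a normal neighbourhood $U$ of a point
$a\in X_m$, apply Lemma \ref{lemma_mass} to $f^*(T_n)$ and $u=\|z\|^2$.
With a change of variables, we obtain
$$\int_L f^*(T_n)\wedge\omega^q\leq 8^q\int_K f^*(T_n\wedge\omega^q)
=8^q m\int_{\|w\|^2\leq 3/4}T_n\wedge\omega^q.$$
The last integral is bounded because the positive measures
$T_n\wedge\omega^q$ converge. As $L$ is a neighbourhood of $a$, the
masses of $f^*(T_n)$ are locally bounded on $X$.

Let $S$ be a limit value of $f^*(T_n)$. It is positive and
$\ddc$-closed. For $U$ as above, the identity
$(f_{|U})_*f^*(T_n)=mT_n$ passes to the limit since $f_{|U}$ is proper.
So (\ref{eq_formula}) holds. A Radon measure is determined by its values
on compact sets, hence the restriction of $S$ to $U\cap X_m$ is
determined by $T$. Each $X_m$ is covered by countably many normal
neighbourhoods of its own points. Therefore $S$ itself is determined by
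$T$, and the sequence converges.

If $T$ gives no mass to $A$, the right-hand side of (\ref{eq_formula})
vanishes for every compact set $E\subset U\cap X_m\cap f^{-1}(A)$. By
the same countable covering, $S$ gives no mass to $f^{-1}(A)$.

Now let $l:=k-k'>0$. The lemma is local on $X$, so we work in a chart
around a point $a$. The fiber through $a$ has dimension $l$. Hence, for
a generic linear map $\lambda:\C^k\rightarrow\C^l$, the point $a$ is
isolated in its fiber for the map $F:=(f,\lambda)$ with values in
$X'\times\C^l$. By upper semi-continuity of the dimension of fibers, $F$
has discrete fibers near $a$. If $\pi:X'\times\C^l\rightarrow X'$ is the
projection, then
$$f^*(T_n)=F^*(\pi^*(T_n)).$$
The smooth positive $\ddc$-closed forms $\pi^*(T_n)$ converge to the
current $\pi^*(T)$, whose coefficients are the products of those of $T$
with the Lebesgue measure of $\C^l$. This current gives no mass to
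$A\times\C^l$ if $T$ gives none to $A$. Since
$F^{-1}(A\times\C^l)=f^{-1}(A)$ near $a$, the first case applied to $F$
completes the proof.
\end{proof}

\noindent
{\it End of the proof of Theorem \ref{th_main}---}
Let $T$ be a positive $\ddc$-closed $(p,p)$-current on $X'$; this
includes the closed case. Let $V$ be a ball, relatively compact in a
chart of $X'$. Denote by $T^\epsilon$ the convolution of $T$, in this
chart, with a standard radial mollifier. For small $\epsilon$, these are
smooth positive $\ddc$-closed forms on $V$, closed if $T$ is, and they
tend to $T$. By Lemma \ref{lemma_limit} we can set
$$f^*(T):=\lim_{\epsilon\rightarrow 0}f^*(T^\epsilon)
\quad\mbox{on } f^{-1}(V).$$
The same lemma, applied over $V\cap V'$, shows that two balls $V$ and
$V'$ give the same current on $f^{-1}(V\cap V')$. Thus $f^*(T)$ is
defined on $X$. It is positive and $\ddc$-closed, it is closed if $T$
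is, and it is the usual pull-back if $T$ is smooth. The assertion on
Borel sets is part of Lemma \ref{lemma_limit}.

It remains to prove the continuity. The weak topology on positive
currents is metrizable, as it is for positive measures. So consider a
sequence $T_n\rightarrow T$ of positive $\ddc$-closed currents and a
test form $\varphi$ on $X$. Using a partition of unity, we may suppose
that $\varphi$ is supported in some $f^{-1}(V)$. Choose
$\epsilon_n\rightarrow 0$ such that
$$\big|\langle f^*(T_n^{\epsilon_n})-f^*(T_n),\varphi\rangle\big|
\leq 1/n.$$
The masses of the $T_n$ are locally bounded, so for every test form
$\psi$ on $V$
$$\langle T_n^{\epsilon_n}-T_n,\psi\rangle
=\langle T_n,\psi^{\epsilon_n}-\psi\rangle\rightarrow 0.$$
Hence $T_n^{\epsilon_n}\rightarrow T$ on $V$, and Lemma
\ref{lemma_limit} gives $f^*(T_n^{\epsilon_n})\rightarrow f^*(T)$ on
$f^{-1}(V)$. We conclude that
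$\langle f^*(T_n),\varphi\rangle\rightarrow
\langle f^*(T),\varphi\rangle$.
\hfill $\square$

\begin{remark} \rm
When $k=k'$, formula (\ref{eq_formula}) holds for $S=f^*(T)$ and
describes this current without any approximation. Note also that we have
used the weakest of the usual notions of positivity. The stronger ones
are preserved by convolution, by the pull-back of smooth forms and by
weak limits, so Theorem \ref{th_main} holds for them too.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
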